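# A short proof of the flow decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponniah and Xie proved that every rate vector satisfying the decode-forward mutual-information constraints at a node of a relay network is attained there by a single causal layered decoding scheme, after a change of encoding delays. We prove their theorem in less than a page. We exhibit a potential on layerings that is bounded below and that can be lowered by a fixed amount whenever a decoding constraint fails. The only facts used are the chain rule and the nonnegativity of mutual information. One further paragraph recovers the explicit delays of the original proof.

## 1. Introduction

### Previous results

Sankar, Kramer and Mandayam [2] showed that offset encoding with sliding-window decoding achieves the backward-decoding region of the multiple-access relay channel. They attain the corner points and then use time sharing. Ponniah and Xie [1, Theorem 1] treated general routes and delays, without time sharing. Their result is Theorem 1 below.

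To my knowledge, the proof in [1, Section VI] is the only existing proof of the general theorem. It consists of seven lemmas (Lemmas 3–9), with some thirty claims and subclaims. It repeatedly "shifts" a layering along a largest violated set of sources, and has four stages:

1. It determines how the virtual flows change under a shift.
2. It shows that a set of sources whose constraints all hold is preserved or grows.
3. It rules out an infinite sequence of shifts by analysing the limit inferior of the violated sets.
4. It trims the final layering and chooses the delays.

Later work uses the same shifting method for hierarchical flows [3] and for compress-forward relaying [4]. The argument in [4] is a simplified version of that in [1], but it concerns a setting without flows and does not give Theorem 1. Yassaee and Aref [5] had earlier treated that setting by a polytope covering argument.

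### What is new

The theorem and the shift operation are due to Ponniah and Xie. The contribution here is the proof, which rests on one observation:

> The right-hand side of each decoding constraint is exactly the increment, under the corresponding shift, of one function of the layering. This function is the same for all the constraints.

With this observation, stages 1–3 become two short estimates, and trimming is not needed. Any violated set may be used for a shift, and we never need to know how the virtual flows change. The proof uses no lemma of [1], no submodularity and no duality theorem.

The function in question is the Lovász extension [6] of conditional mutual information. The design of the potential is borrowed from ascending auctions. There one raises the prices of overdemanded goods, as in Demange, Gale and Sotomayor [7], and proves termination with a Lyapunov function, as in Ausubel [8]; see also [9]. Here layers play the role of prices and sources that of bidders. No result from these works is needed.

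## 2. The theorem

**Flows.** Let $\mathcal N$ be the finite set of nodes of a discrete memoryless network. Fix a product distribution on the inputs $X_i$. Fix a node $d$, and write $Y$ for its output.

The *flow* of a source $s$ is a sequence
$$N_1\xrightarrow{k_1}N_2\xrightarrow{k_2}\cdots\xrightarrow{k_{e-1}}N_e$$
of disjoint nonempty sets of nodes, with $N_1=\{s\}$ and with positive integer *delays* $k_q$. For $i\in N_q$ put $k_{s,i}=k_1+\dots+k_{q-1}$. In particular $k_{s,s}=0$. Let $\mathbf F$ be the family of all the flows. Two families are *equivalent* if they differ only in their delays.

Let $\mathcal S(i)$ be the set of sources whose flow contains $i$. We use the following notation.

- $T=\mathcal S(d)\setminus\{d\}$ is the set of sources that $d$ must decode.
- For $s\in T$, the set $P_s$ consists of the nodes strictly preceding $d$ in the flow of $s$. Thus $s\in P_s$.
- $P_S=\bigcup_{s\in S}P_s$ for $S\subseteq T$, and $P=P_T$.
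- $W$ is the set of nodes that strictly precede, in some flow, a node $i$ with $\mathcal S(i)\subseteq\mathcal S(d)$.

All we need about $W$ is that it contains $P$ (take $i=d$) and does not depend on the delays.

Write $R_S=\sum_{s\in S}R_s$. The region $\mathcal R_d(\mathbf F)$ consists of the nonnegative rate vectors $\mathbf R$ satisfying
$$R_S<I(X_{P_S};Y\mid X_{W\setminus P_S})\qquad\text{for all nonempty }S\subseteq T.\tag{1}$$

**Layerings.** A *layering* is a function $\ell:P\to\{0,1,2,\dots\}$. For $s\in T$ put
$$t_s(\ell)=\min_{i\in P_s}\bigl(\ell(i)+k_{s,i}\bigr).\tag{2}$$
The *virtual flow* $V_s$ is the set of nodes attaining this minimum. For $S\subseteq T$ and integers $j\ge0$ put
$$V_S=\bigcup_{s\in S}V_s,\qquad A_j(S)=\{i\in V_S:\ell(i)=j\},\qquad U_j(\ell)=\{i\in P:\ell(i)>j\}.$$
The region $\mathcal R(\mathbf F,\ell)$ consists of the nonnegative rate vectors satisfying
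$$R_S<\sum_{j\ge0}I\bigl(X_{A_j(S)};Y\mid X_{W\setminus(U_j(\ell)\cup A_j(S))}\bigr)\qquad\text{for all nonempty }S\subseteq T.\tag{3}$$

The causality and index-coding conditions are
$$t_s(\ell)<k_{s,d}\quad\text{for all }s\in T,\tag{C1}$$
$$\mathcal S(i)\subseteq\mathcal S(d)\quad\text{for all }i\in P.\tag{C2}$$
In the coding scheme, $d$ decodes a message of $s$ after $t_s(\ell)$ blocks and forwards it after $k_{s,d}$ blocks. So (C1) says that $d$ decodes before it forwards.

**Theorem 1** (Ponniah and Xie). *Let $\mathbf F$ satisfy (C2), and let $\mathbf R\in\mathcal R_d(\mathbf F)$. Then there are a family $\mathbf F'$ equivalent to $\mathbf F$ and a layering $\ell$, satisfying (C1) and (C2), such that $\mathbf R\in\mathcal R(\mathbf F',\ell)$.*

**Correspondence with the notation of [1].** The definitions above are those of [1], translated as follows.

- Our $P_S$ is $F_d(S)$, and our $W$ is $\bigcup_{i\in I(d)}F_i(\mathcal N)$.
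- Our $\ell$ is the function LAYER, so the layers are $L_j=\ell^{-1}(j)$. As in [1], layers other than the last may be empty.
- The virtual source $v(s)$ is defined in [1] as the set of earliest minimizers in (2). Hence $\ell(v(s))+k_{s,v(s)}=t_s(\ell)$.
- The condition (V5) for membership in the virtual flow is $\ell(v(s))-\ell(i)=k_{s,i}-k_{s,v(s)}$. It therefore says that $i\in V_s$. Likewise, the causality condition $\ell(v(s))<k_{s,d}-k_{s,v(s)}$ is our (C1).
- The conditioning sets in (1) and (3) are $\tilde F_d(S)$ and $\tilde A_j(S)$.

We have made two implicit conventions explicit: $S$ is nonempty, and $d$ does not decode its own message. Without them, (1) would include $0<0$ or $R_d<0$, and the theorem would be vacuous.

## 3. Proof of Theorem 1

For $B\subseteq P$ let $g(B)=I(X_B;Y\mid X_{W\setminus B})$, so that $g(\emptyset)=0$. For disjoint $A,B\subseteq P$, the chain rule gives
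$$g(B\cup A)-g(B)=I(X_A;Y\mid X_{W\setminus(B\cup A)}).\tag{4}$$
In particular, $g$ is nondecreasing.

The finitely many inequalities (1) are strict. So we can choose $\varepsilon>0$ such that the positive numbers $r_s=R_s+\varepsilon$ satisfy
$$r_S:=\sum_{s\in S}r_s\le g(P_S)\qquad\text{for all }S\subseteq T.\tag{5}$$
Define the potential of a layering by
$$\Phi(\ell)=\sum_{j\ge0}g\bigl(U_j(\ell)\bigr)-\sum_{s\in T}r_s\,t_s(\ell).$$
The first sum is finite, because $U_j(\ell)$ is empty for large $j$.

**Step 1: $\Phi$ is bounded below.** Put $K_s=\max_{i\in P_s}k_{s,i}$. Given $\ell$, let $S_j=\{s\in T:P_s\subseteq U_j(\ell)\}$. By monotonicity and (5),
$$g(U_j(\ell))\ge g(P_{S_j})\ge r_{S_j}.$$
A source $s$ lies in $S_j$ for exactly $\min_{i\in P_s}\ell(i)$ values of $j\ge0$. By (2), this number is at least $t_s(\ell)-K_s$. Summing over $j$ gives
$$\sum_{j\ge0}g(U_j(\ell))\ge\sum_{s\in T}r_s\bigl(t_s(\ell)-K_s\bigr),\qquad\text{that is,}\qquad \Phi(\ell)\ge-\sum_{s\in T}r_sK_s.$$

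**Step 2: if (3) fails, a shift lowers $\Phi$ by at least $\varepsilon$.** Suppose the inequality in (3) fails for $\ell$ and a nonempty set $S$. Obtain $\ell'$ from $\ell$ by adding $1$ at each node of $V_S$.

Then $U_j(\ell')$ is the disjoint union of $U_j(\ell)$ and $A_j(S)$. By (4), the first sum in $\Phi$ increases by exactly the right-hand side of (3). By assumption, this is at most $R_S$.

No $t_s$ decreases, since $\ell'\ge\ell$. For $s\in S$, the value $t_s$ increases by $1$: every minimal term in (2) is raised by $1$, and the other terms, being integers, were already at least $t_s(\ell)+1$. So the second sum in $\Phi$ increases by at least $r_S$. Hence
$$\Phi(\ell')-\Phi(\ell)\le R_S-r_S=-\varepsilon|S|\le-\varepsilon.$$

**Step 3: conclusion.** Start from any layering, and shift as long as (3) fails. By Steps 1 and 2, this process stops. It stops at a layering $\ell$ with $\mathbf R\in\mathcal R(\mathbf F,\ell)$.

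In the flow of each $s\in T$, increase the delay of the hop into the set containing $d$ until $k_{s,d}>t_s(\ell)$. Call the resulting equivalent family $\mathbf F'$. No $k_{s,i}$ with $i\in P_s$ has changed, so (2) and (3) are unchanged. Thus $\mathbf R\in\mathcal R(\mathbf F',\ell)$, and (C1) holds. Condition (C2) does not involve the delays, so it still holds. $\blacksquare$

## 4. The explicit delays

Theorem 1 allows $\mathbf F'$ to depend on $\mathbf R$. The proof in [1] ends with an explicit choice of delays that does not depend on $\mathbf R$. The same potential gives this choice too. Put $K=\sum_{s\in T}K_s$.

**Proposition 2.** *In Theorem 1, one can take $\max\ell\le K$, and obtain $\mathbf F'$ from $\mathbf F$ by giving the hop into $d$ in the flow of each $s\in T$ the delay*
$$1+\sum_{s'\in T\setminus\{s\}}K_{s'}.$$
*In particular, one family $\mathbf F'$ serves all channels and all $\mathbf R\in\mathcal R_d(\mathbf F)$.*

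*Proof.* Call a layering $\ell$ *good* if $\Phi(\ell)<\inf\Phi+\varepsilon$. Good layerings exist by Step 1, and they satisfy (3) by Step 2. Choose a good $\ell$ with $\sum_i\ell(i)$ least, and write $t_s=t_s(\ell)$.

Suppose that $\max\ell>K$. The intervals $[t_s-K_s,\,t_s)$ together contain at most $K$ integers, so some $j\in\{0,\dots,K\}$ lies in none of them. The set $U=U_j(\ell)$ is nonempty. Obtain a layering $\ell'$ from $\ell$ by subtracting $1$ at each node of $U$. Then $U_q(\ell')=U_q(\ell)$ for $q<j$, and $U_q(\ell')=U_{q+1}(\ell)$ for $q\ge j$. So the first sum in $\Phi$ decreases by exactly $g(U)$.

By the choice of $j$, each source $s$ is of one of two kinds.

- If $t_s\le j$, then $t_s$ is unchanged, because every lowered node $i$ still has $\ell'(i)\ge j\ge t_s$.
- If $t_s-K_s>j$, then $P_s\subseteq U$ by (2), and $t_s$ decreases by $1$.

Let $S$ be the set of sources of the second kind. Then $P_S\subseteq U$, so monotonicity and (5) give
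$$\Phi(\ell')-\Phi(\ell)=r_S-g(U)\le0.$$
Thus $\ell'$ is good and has a smaller sum, a contradiction. Hence $\max\ell\le K$.

Taking $i=s$ in (2) now gives $t_s\le\ell(s)\le K$. The stated delays make $k_{s,d}=K+1$ in $\mathbf F'$, so (C1) holds. As in Step 3, the change of delays affects neither (3) nor (C2). $\blacksquare$

**Remarks.**

1. The zero layering has potential $0$. Starting from it, the shifting procedure stops after at most $\varepsilon^{-1}\sum_{s\in T}r_sK_s$ shifts, whichever violated sets are chosen.
2. Independence of the inputs was never used, and (C2) was only carried along. These hypotheses matter for the coding scheme of [1, Section IV], from which the inequalities (3) arise. They play no part in finding the layering.
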